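\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{dfn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\Im{{\rm Im\,}}
\def\Re{{\rm Re\,}}

\title[Mellin transforms of arbitrary rational functions]{Gamma factors for Mellin transforms of arbitrary rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nilsson and Passare showed that the Mellin transform of $1/f$ is an entire function times one gamma function for each facet of the Newton polytope, provided that neither $f$ nor any of its truncations to a face has a positive zero. We treat all rational functions that are locally integrable on the positive orthant. The gamma factors $\Gamma(\la\eta_j,s\ra+b_j)$ need no longer belong to facets, but we prove that the total length of the integer vectors $\eta_j$ is at most $(n-1)!$ times the surface area of the Newton polytope of any denominator that is real or has no positive zeros. There is such an inequality for every norm, and equality occurs in every dimension. We also characterize the exact order of each pole, and show that the formula of Nilsson and Passare holds unchanged for almost every complex polynomial.
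\end{abstract}

\maketitle

\section{Introduction}

\noindent For a locally integrable function $h$ on the orthant $\R^n_+=(0,\infty)^n$, the Mellin transform is the integral
\begin{equation}\label{mellin}
M_h(s)=\int_{\R^n_+}h(z)\,z^s\,\frac{dz}{z}\,,\qquad \frac{dz}{z}=\frac{dz_1\cdots dz_n}{z_1\cdots z_n}\,.
\end{equation}
We write $\sigma=\Re s$, and we are concerned with rational functions $h$. When $n=1$ such a function has no positive poles. Its Laurent expansions at the two ends of the half-line produce two sequences of simple poles of $M_h$, and these are absorbed by two gamma functions.

Nilsson and Passare \cite{NP} found the counterpart in several variables. Let the Newton polytope $\Delta_f$ of a polynomial $f$ have the facet inequalities $\la\mu_k,\sigma\ra\ge\nu_k$. They call $f$ \emph{completely non-vanishing} if neither $f$ nor any of its truncations to a face of $\Delta_f$ has a zero in $\R^n_+$. Under this hypothesis they prove that the integral for $M_{1/f}$ converges when $\sigma\in\operatorname{int}\Delta_f$, and that
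\begin{equation}\label{np}
M_{1/f}(s)=\Phi(s)\prod_{k=1}^N\Gamma(\la\mu_k,s\ra-\nu_k)
\end{equation}
with $\Phi$ entire. Berkesch, Forsg{\aa}rd and Passare \cite{BFP} extended this to products of complex powers, and observed that the poles are confined to certain semigroups. Their paper, like the later accounts \cite{AET} and \cite{MMT}, retains a non-vanishing hypothesis on all the faces. It cannot simply be deleted.

\medskip
\noindent\textbf{Example 1.} The polynomial $f=z_1+z_2+(z_3-1)^2$ is positive on $\R^3_+$, but its truncation $(z_3-1)^2$ is not. Put $S=s_1+s_2$. Integration in $z_1$ and $z_2$ gives
$$M_{1/f}(s)=\Gamma(s_1)\Gamma(s_2)\Gamma(1-S)\int_0^\infty|z_3-1|^{2S-2}z_3^{s_3-1}\,dz_3\,,$$
which converges only over the part of $\operatorname{int}\Delta_f$ where $\sigma_1+\sigma_2>1/2$. The last integral is a sum of two beta integrals, and the reflection and duplication formulas lead to
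$$M_{1/f}(s)=\Phi(s)\,\Gamma(s_1)\Gamma(s_2)\Gamma(s_3)\Gamma(2-2s_1-2s_2-s_3)\,\Gamma(s_1+s_2-\tfrac12)\,,$$
where $\Phi(s)=-\pi^{-1/2}2^{2S-1}\cos\pi(S+s_3)$. The fifth gamma factor has a fractional shift, and its vector $(1,1,0)$ is not normal to any facet.

\medskip
Our main result, Theorem~\ref{main}, is that the Newton polytope controls the gamma factors all the same. Any locally integrable rational function $h$ can be written with a denominator $f$ that is real or has no positive zeros. Its transform is an entire function times a product of factors $\Gamma(\la\eta_j,s\ra+b_j)$, with primitive $\eta_j\in\Z^n$ and rational $b_j$, and for every norm on $\R^n$ one has
$$\sum_j\|\eta_j\|\le\sum_k v_k\,\|\mu_k\|\,,$$
where $v_k$ is the normalized volume of the $k$th facet. Nothing is assumed about the truncations or the singularities of $f$. The inequality is sharp, and it also holds for the integrals of \cite{BFP}. In the last three sections we characterize the order of the pole along any given hyperplane, prove \eqref{np} under a transversality condition which almost every complex polynomial satisfies, and examine which of the hyperplanes in \eqref{np} really are poles.

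The mere existence of a continuation with poles on rational hyperplanes is a standard consequence of resolution of singularities, as in Atiyah \cite{At} and Bernstein--Gelfand \cite{BG}. That method describes the hyperplanes in terms of a resolution and does not relate them to $\Delta_f$. We should also mention that Loeser and Sabbah \cite{LS} computed the gamma factors of determinants of such integrals in terms of monodromy, see \cite{Do} for the link with Newton polyhedra, and that slopes of Bernstein--Sato ideals are related to tropical geometry in \cite{SV} under a non-degeneracy assumption. Our inequality comes from a dimension count, in the spirit of Bernstein's proof of the functional equation \cite{Be}.

\section{Newton polytopes and regularized integrals}

\noindent By a polynomial in $z$ we mean a complex Laurent polynomial, and $\N$ contains $0$. We fix $f=\sum_{\alpha\in A}a_\alpha z^\alpha$, with all $a_\alpha\ne0$, and assume that its Newton polytope
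$$\Delta_f=\operatorname{conv}A=\bigcap_{k=1}^N\bigl\{\sigma\in\R^n\,;\ \la\mu_k,\sigma\ra\ge\nu_k\bigr\}$$
has dimension $n$. The $\mu_k$ are the primitive inward normals of the facets. The normalized volume $v_k$ is the positive integer such that the $k$th facet has Euclidean area $v_k|\mu_k|/(n-1)!$. The truncation of $f$ to a face $\Gamma$ is $f_\Gamma=\sum_{\alpha\in A\cap\Gamma}a_\alpha z^\alpha$, and $\Gamma_\eta$ denotes the face on which $\la\eta,\cdot\ra$ is minimal. We put $t^\eta z=(t^{\eta_1}z_1,\dots,t^{\eta_n}z_n)$, $D_j=z_j\partial/\partial z_j$ and $D_\xi=\sum\xi_jD_j$.

\begin{dfn}
The polynomial $f$ is \emph{admissible} if $f=f_1\cdots f_p$, where each factor either has no zeros in $\R^n_+$ or has real coefficients.
\end{dfn}

Every rational function has an admissible denominator, because $g/f=g\bar f/(f\bar f)$, where $\bar f$ has the conjugate coefficients. For admissible $f$ and $\lambda\in\C^p$ we put $w^\lambda=\prod w_i^{\lambda_i}$. Here $w_i=f_i$, with a fixed continuous logarithm, if $f_i$ has no zeros in $\R^n_+$, and $w_i=|f_i|$ otherwise. The space
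$$\mathcal M=\C(\lambda)[z_1^{\pm1},\dots,z_n^{\pm1},1/f]\,w^\lambda$$
is stable under the operators $D_j$.

The integral \eqref{mellin} may diverge for all $s$, so we cut it into pieces. The manifold $X=(\R\mathbb P^1)^n$ is covered by the charts $X_\epsilon\cong\R^n$, $\epsilon\in\{\pm1\}^n$, with coordinates $z_j^{\epsilon_j}$. For $\varphi\in C_c^\infty(X_\epsilon)$ we consider
$$I(\varphi u)=\int_{\R^n_+}\varphi(z)\,u(z)\,z^s\,\frac{dz}{z}\,.$$
The next proposition collects what we need from the method of \cite{At} and \cite{BG}.

\begin{pro}\label{cont}
Let $f$ be admissible and $u=hw^\lambda$, where $h=g/f^L$ with $g$ a polynomial and $L\in\N$.

{\rm(a)} The integral $I(\varphi u)$ converges absolutely when the $\Re\lambda_i$ are large and the $\epsilon_j\sigma_j$ are large compared to them. It extends meromorphically to $\C^{n+p}$, with poles of order at most $n$ along hyperplanes
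\begin{equation}\label{planes}
\la\rho,s\ra+\la\beta,\lambda\ra+c+m=0\,,\qquad m\in\N\,,
\end{equation}
where $(\rho,\beta,c)$ lies in a finite set of integer vectors depending only on $u$. One needs only those with $\epsilon_j\rho_j\ge0$ for all $j$, and with $\rho_j=0$ whenever $\varphi$ vanishes near $\{z_j^{\epsilon_j}=0\}$. If $f$ has no zeros in $\R^n_+$, one needs none with $\rho=0$.

{\rm(b)} Let $h$ be locally integrable on $\R^n_+$. Then no hyperplane \eqref{planes} with $\rho=0$ meets $\{\lambda=0\}$. The restriction to $\lambda=0$ continues the integral $I(\varphi h)$, which converges absolutely for large $\epsilon_j\sigma_j$. For $\sigma$ in a bounded set it becomes holomorphic and of polynomial growth after multiplication by finitely many of the linear forms in \eqref{planes}. The bound is a continuous seminorm of $\varphi$.
\end{pro}

\begin{proof}
Apply Hironaka's theorem \cite{Hi} to the divisor in $X$ given by $z_j=0,\infty$ and $|fg|^2=0$. We obtain a compact real analytic manifold $Y$ and a map $Y\to X$ which is an isomorphism outside the divisor. Around each point of $Y$ there are coordinates $y$ in which $z_j$, $f_i$, $g$ and the density of $dz/z$ are Laurent monomials times non-vanishing analytic functions. For the complex valued $f_i$ and $g$ this follows from unique factorization of germs. The signs of the $z_j$ are constant on each coordinate orthant, so a partition of unity over the support of $\varphi$ turns $I(\varphi u)$ into a finite sum of integrals
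$$\int_{\R^n_+}\psi(y)\,e^{\la s,\psi_1(y)\ra+\la\lambda,\psi_2(y)\ra}\prod_{i=1}^n y_i^{\la\rho^i,s\ra+\la\beta^i,\lambda\ra+c^i-1}\,dy\,.$$
Here $\psi\in C_c^\infty(\R^n)$, the maps $\psi_1$, $\psi_2$ are analytic, and $\psi_1$ is real. Finitely many triples $(\rho^i,\beta^i,c^i)$ arise, since $Y$ is compact. The conditions on $\rho$ express that $z_j^{\epsilon_j}$ is analytic, respectively non-vanishing, over the support of $\varphi$.

If $\rho^i=0$, the generic points of the wall $y_i=0$ are mapped into $\R^n_+$. Hence $\beta^i$ has non-negative entries, and $\beta^i=0$ if $f$ has no zeros there. Moreover $c^i>0$ if $\beta^i=0$ or if $h$ is locally integrable. This gives the assertions about convergence and about $\rho=0$. The others follow by repeated integration by parts in the variables $y_i$, because $|e^{\la s,\psi_1\ra}|$ depends only on $\sigma$.
\end{proof}

Choose a smooth function $0\le\chi_{+}\le1$ on $\R\mathbb P^1$ which is $1$ near $0$ and $0$ near $\infty$. Put $\chi_-=1-\chi_+$ and $\chi_\epsilon=\prod\chi_{\epsilon_j}(z_j)$. We extend $I$ to all $u\in\mathcal M$ by linearity over $\C(\lambda)$, and to all $\varphi\in C^\infty(X)$ by $I(\varphi u)=\sum_\epsilon I(\chi_\epsilon\varphi u)$. This is consistent and independent of $\chi_+$. Indeed, if $\varphi$ is supported in two charts, then $\rho_j=0$ for each $j$ in which they differ, and the two initial regions lie in one convex domain of convergence. We now define
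$$M_u(s,\lambda)=I(u)\qquad\text{and}\qquad M_h(s)=\sum_\epsilon I(\chi_\epsilon h)$$
for $u\in\mathcal M$ and for locally integrable rational $h$. Since domains of absolute convergence are convex, $M_h$ agrees with \eqref{mellin} on any open set where that integral converges absolutely. The rules
\begin{equation}\label{rules}
I(\varphi z^\alpha u)(s)=I(\varphi u)(s+\alpha)\,,\qquad I(\varphi D_ju)=-s_jI(\varphi u)-I((D_j\varphi)u)
\end{equation}
hold chart by chart in the regions of convergence, and hence in general. The first rule shows that $M_{g/f}$ agrees with the termwise definition in \cite{NP}.

We must separate the poles that run off in a direction from those that run off in the opposite one. For a primitive $\eta\in\Z^n$, let $j$ be the first index with $\eta_j\ne0$ and put
$$\chi^\eta=\chi_{\operatorname{sign}\eta_j}(z_j)\,,\qquad M_u^\eta=I(\chi^\eta u)\,,\qquad\text{so that}\qquad M_u=M_u^\eta+M_u^{-\eta}\,.$$
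A \emph{primitive form} is a function $\ell=\la\eta,s\ra+\la\beta,\lambda\ra+b$ with $\eta$ primitive and $\beta$, $b$ rational. We let $\ord(u,\ell)\in\{0,\dots,n\}$ be the order of the pole of $M_u^\eta$ along $\ell=0$. It has the following properties.

\begin{enumerate}
\item[(P1)] $\ord(u,\ell+m)=0$ for all sufficiently negative integers $m$, and the forms with $\ord(u,\ell)>0$ fall into finitely many classes modulo $\Z$.
\item[(P2)] $\ord(z^\alpha u,\ell+\la\eta,\alpha\ra)=\ord(u,\ell)$.
\item[(P3)] For $Q\in\C(\lambda)[s]$, the function $M^\eta_{Q(-D)u}-QM^\eta_u$ has no pole along $\ell=0$.
\end{enumerate}

\noindent For (P1), note that $M^\eta_u$ involves only charts with $\epsilon_j\eta_j>0$, where a vector $\rho\ne0$ parallel to $\eta$ must be a positive multiple of $\eta$. The other two follow from \eqref{rules}, because a derivative of $\chi^\eta$ produces only poles with $\rho_j=0$.

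Put $r(u,\ell)=\max_{m\in\Z}\ord(u,\ell+m)$. In each class with $r(u,\ell)>0$, take the form $\ell$ with the least constant term such that $\ord(u,\ell)>0$, and repeat $\Gamma(\ell)$ exactly $r(u,\ell)$ times. We call these functions the \emph{gamma factors} of $u$. Dividing $M_u$ by their product removes all poles except those depending on $\lambda$ alone. The same definitions, without $\lambda$, apply to a locally integrable rational function $h$, and then the quotient is entire.

\section{The gamma factors of a rational function}

\noindent By a \emph{gauge} $\|\cdot\|$ we mean a non-negative, convex and positively homogeneous function on $\R^n$. Any norm is a gauge.

\begin{thm}\label{main}
Let $f$ be admissible, and let $h=g/f^L$ be locally integrable on $\R^n_+$. Then
$$M_h(s)=\Phi(s)\prod_{j=1}^J\Gamma(\la\eta_j,s\ra+b_j)\,,$$
where the product runs over the gamma factors of $h$, the function $\Phi$ is entire, the $b_j$ are rational, and the primitive vectors $\eta_j\in\Z^n$ satisfy
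\begin{equation}\label{bound}
\sum_{j=1}^J\|\eta_j\|\le\sum_{k=1}^Nv_k\,\|\mu_k\|
\end{equation}
for every gauge. In particular, $J\le\sum_j|\eta_j|\le(n-1)!\operatorname{Area}(\partial\Delta_f)$.
\end{thm}

Both hypotheses hold as soon as $f$ has no zeros in $\R^n_+$. We shall deduce the theorem from its analogue for complex powers, which extends the main theorem of \cite{BFP} in the same way.

\begin{thm}\label{euler}
Let $f$ be admissible and $u\in\mathcal M$. Then
$$M_u(s,\lambda)=\Phi(s,\lambda)\prod_{j=1}^J\Gamma(\la\eta_j,s\ra+\la\beta_j,\lambda\ra+b_j)\,,$$
where the product runs over the gamma factors of $u$, the poles of $\Phi$ depend on $\lambda$ alone, and \eqref{bound} holds for every gauge. If $f$ has no zeros in $\R^n_+$ and $u=w^\lambda$, then $\Phi$ is entire.
\end{thm}

\noindent Let us first see what the inequality says in a concrete case.

\medskip
\noindent\textbf{Example 2.} For the polynomial of Example 1, the facets with normals $(1,0,0)$ and $(0,1,0)$ have volume $2$, and the other two have volume $1$. After the four facial gamma factors have been accounted for, one copy each of $(1,0,0)$ and $(0,1,0)$ remains on the right in \eqref{bound}. Their sum is the vector of the fifth factor, and for the $\ell^1$ norm we have equality.

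\medskip
The idea of the proof is to enlarge the Newton polytope of the numerator by a polytope $K$. Each family of poles can then advance by a number of steps determined by $K$, and every step contributes many independent principal parts. These cannot outnumber the new lattice points, which lie in a thin layer along the boundary.

\begin{proof}[Proof of Theorem \ref{euler}]
Only \eqref{bound} remains to be proved. Every gauge has the form $\|\xi\|=-\min_{\alpha\in K}\la\xi,\alpha\ra$, with $K$ compact, convex and containing $0$. By continuity and homogeneity we may assume that $K$ is a lattice polytope. All vector spaces will be over $\C(\lambda)$.

Let $\mathcal L$ be a set of representatives for the classes with $r_\ell=r(u,\ell)>0$, chosen so that opposite classes have opposite representatives. Then the hyperplanes $\ell+m=0$, with $\ell\in\mathcal L$ and $m$ a negative integer, are pairwise distinct. Write $\eta_\ell$ for the vector of $\ell$ and $d_\ell=\|\eta_\ell\|\in\N$. The left hand side of \eqref{bound} is $\sum r_\ell d_\ell$. Consider the spaces
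\begin{align*}
V_\ell&=\{u'\in\mathcal M\,;\ \ord(u',\ell+m)=0\text{ for all }m<0\}\,,\\
V'_\ell&=\{u'\in\mathcal M\,;\ \ord(u',\ell+m)=0\text{ for all }m<-d_\ell\}\,,
\end{align*}
and their intersections $V\subseteq V'$ over $\ell\in\mathcal L$. For a lattice polytope $P$ and $L\in\N$, let $W_L(P)$ be the space with basis
$$z^\alpha f^{-L}w^\lambda\,,\qquad\alpha\in(P+L\Delta_f)\cap\Z^n\,.$$
The polynomials $f$, $D_jf$ and $fD_jf_i/f_i$ have their exponents in $\Delta_f$. Therefore
\begin{equation}\label{filt}
W_L(P)+D_jW_L(P)\subseteq W_{L+1}(P)\,.
\end{equation}

We first construct elements with prescribed poles. Let $\ell\in\mathcal L$ and $-d_\ell\le m<0$. Since $\eta_\ell$ is primitive, (P2) provides a monomial with $\ord(z^\alpha u,\ell+m)=r_\ell$. By (P1) there are only finitely many other pairs $(\ell',m')$ with $\ell'\in\mathcal L$, $m'<0$ and $\ord(z^\alpha u,\ell'+m')>0$. Let $Q$ be the product of the corresponding $(\ell'+m')^n$, and put $u_{\ell,m}=Q(-D)(z^\alpha u)$. By (P3) we have $\ord(u_{\ell,m},\ell+m)=r_\ell$, whereas $\ord(u_{\ell,m},\ell'+m')=0$ for all other pairs with $m'<0$. Fix $P$ and $L_0$ so that $W_{L_0}(P)$ contains all the $u_{\ell,m}$. For large $L$ put
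$$W=W_L(P)\ \subseteq\ W'=W_L(P+K)\,,\qquad\delta=\dim(W'\cap V')-\dim(W\cap V)\,.$$

Let us bound $\delta$ from below. For each $\ell$ select a variable $s_j$ that occurs in $\ell$. Let $\mathcal Q_\ell$ consist of the polynomials in $s$ of degree less than $r_\ell$ in $s_j$, and of total degree at most $L-L_0-n$ in the other variables. No non-zero element of $\mathcal Q_\ell$ is divisible by $(\ell+m)^{r_\ell}$. By \eqref{filt} and (P3), each sum
$$\sum_{\ell\in\mathcal L}\ \sum_{m=-d_\ell}^{-1}Q_{\ell,m}(-D)\,u_{\ell,m}\,,\qquad Q_{\ell,m}\in\mathcal Q_\ell\,,$$
lies in $W'\cap V'$, and it has positive order along $\ell+m$ whenever $Q_{\ell,m}\ne0$. It thus belongs to $V$ only if all the $Q_{\ell,m}$ vanish, and we conclude that
\begin{equation}\label{lower}
\delta\ge\binom{L-L_0-1}{n-1}\sum_{\ell\in\mathcal L}r_\ell d_\ell\,.
\end{equation}

Next we bound $\delta$ from above. Let $g_K$ be a polynomial with exponents in $K$. Then $g_KW\subseteq W'$, and $g_KV_\ell\subseteq V'_\ell$ by (P2). Multiplication by $g_K$ therefore induces maps
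$$W/(W\cap V_\ell)\longrightarrow W'/(W'\cap V'_\ell)\,,\qquad\ell\in\mathcal L\,,$$
which depend linearly on $g_K$. For a given $\ell$, choose a vertex $\alpha$ of $K$ with $\la\eta_\ell,\alpha\ra=-d_\ell$. Then $z^\alpha V_\ell=V'_\ell$, so the map is injective for $g_K=z^\alpha$. Injectivity is a Zariski open condition, and hence a generic $g_K$ makes all these finitely many maps injective. Such a $g_K$ embeds $W/(W\cap V)$ into $W'/(W'\cap V')$, which means that
\begin{equation}\label{upper}
\delta\le\dim W'-\dim W\,.
\end{equation}

It remains to count lattice points. By McMullen's theorem \cite{Mc}, the number of lattice points in $xP+yK+L\Delta_f$ is a polynomial of degree $n$ in $(x,y,L)\in\N^3$, whose homogeneous part of degree $n$ is the volume. In the difference between its values at $(1,1,L)$ and $(1,0,L)$, only the monomial $yL^{n-1}$ contributes more than $O(L^{n-2})$. Its coefficient is
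$$\frac{d}{dy}\operatorname{Vol}(\Delta_f+yK)\Big|_{y=0}=\sum_k\frac{v_k|\mu_k|}{(n-1)!}\cdot\frac{\|\mu_k\|}{|\mu_k|}\,,$$
because the $k$th facet moves outward with speed $\|\mu_k\|/|\mu_k|$. Comparing \eqref{lower} with \eqref{upper} as $L\to\infty$, we obtain \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u=hw^\lambda$ and $\ell=\la\eta,s\ra+b$. By Proposition~\ref{cont}(b), the function $M^\eta_h$ is the restriction of $M^\eta_u$ to $\lambda=0$, and the polar hyperplanes of $M^\eta_u$ through a generic point of $\{\ell=0,\ \lambda=0\}$ all have the form $\ell+\la\beta,\lambda\ra=0$. Hence
$$\ord(h,\ell)\le\sum_\beta\ord(u,\ell+\la\beta,\lambda\ra)\,,$$
and the same inequality follows for $r$ in place of $\ord$. Each vector $\eta$ therefore occurs at most as often among the gamma factors of $h$ as among those of $u$.
\end{proof}

\noindent\textbf{Remark.} If $f$ is not admissible, the theorem applies with $f\bar f$, whose Newton polytope is $2\Delta_f$. Thus \eqref{bound} holds for any denominator whatsoever if the right hand side is multiplied by $2^{n-1}$. We shall see that some such factor is needed, but we do not claim that this one is the best. Note also that the right hand side of \eqref{bound} is a mixed volume, and so increases with $\Delta_f$. For an admissible ordinary polynomial of degree $d$, the $\ell^1$ norm gives $J\le2nd^{\,n-1}$.

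\section{Two explicit cases}

\noindent Let $n\ge2$, let $d$ be odd and positive, and consider
$$f=i(\epsilon_1z_1+\dots+\epsilon_{n-1}z_{n-1})+(z_n-1)^d\,,$$
where either all $\epsilon_j=1$, or else $n=3$, $d=1$ and $\epsilon=(1,-1)$. Put $S=\sum_{j<n}s_j$, $S'=\sum_{j<n}\epsilon_js_j$ and $R=d(S-1)+1$. For real $c\ne0$ and $z'=(z_1,\dots,z_{n-1})$, Dirichlet's integral gives
$$\int_{\R^{n-1}_+}\frac{z_1^{s_1}\cdots z_{n-1}^{s_{n-1}}}{c+i\sum\epsilon_jz_j}\,\frac{dz'}{z'}=\pm\,e^{\mp i\pi S'/2}\,|c|^{S-1}\,\Gamma(1-S)\prod_{j<n}\Gamma(s_j)\,,$$
where $\pm$ is the sign of $c$. The integral converges absolutely when all $\sigma_j>0$ and $\Re S<1$, and the formula follows by dominated convergence from the case of coefficients with positive real part. With $c=(z_n-1)^d$, the remaining integration produces two beta integrals, convergent for $\sigma_n>0$ and $0<\Re R<1-\sigma_n$. The result is
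\begin{equation}\label{explicit}
M_{1/f}(s)=E(s)\,\Gamma(s_1)\cdots\Gamma(s_n)\,\Gamma(d-dS-s_n)\,\Gamma(1-S)\,\Gamma(R)\,,
\end{equation}
where $\pi E(s)=e^{-i\pi S'/2}\sin\pi s_n-e^{i\pi S'/2}\sin\pi(R+s_n)$.

The polytope $\Delta_f$ is a simplex. Its facets with normals $e_1,\dots,e_{n-1}$ have volume $d$, and those with normals $e_n$ and $-(d,\dots,d,1)$ have volume $1$. In \eqref{explicit} each facet yields infinitely many poles at integer distance. This is immediate, except for the normal $e_1$ when $n=2$, where the double poles of $\Gamma(s_1)\Gamma(R)$ meet only simple zeros of $E$. Observe also that if $\ell$ is primitive and $\ell+m=0$ is a pole for infinitely many $m\in\N$, then any representation as in Theorem~\ref{main} needs a factor from the class of $\ell$.

\begin{pro}
The polynomial $f=i(z_1+\dots+z_{n-1})+(z_n-1)^d$ has no zeros in $\R^n_+$, and for $h=1/f$ there is equality in \eqref{bound} for the $\ell^1$ norm. When $n=2$ there is equality for every gauge.
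\end{pro}

\begin{proof}
The imaginary part of $f$ is positive. On $R=-m$ we have $\pi E=e^{-i\pi S/2}(1-e^{i\pi(S+m)})\sin\pi s_n$, which vanishes identically only if $S$ is an integer. Hence all non-integral values $S<1$ in $\frac1d\Z$ are poles. Besides the $n+1$ facial factors, this requires $d-1$ factors with the vector $e_1+\dots+e_{n-1}$. Together they exhaust the right hand side of \eqref{bound}.
\end{proof}

\begin{pro}\label{counter}
For $f=i(z_1-z_2)+z_3-1$ the function $1/f$ is locally integrable, but \eqref{bound} fails for every norm. Admissibility of the denominator can therefore not be omitted.
\end{pro}

\begin{proof}
The function $f$ is affine and its real zeros have codimension two, so $1/f$ is locally integrable. Now $R=S$ and $S'=s_1-s_2$, so $E$ does not vanish identically on any hyperplane $S=m$. All these hyperplanes, $m\in\Z$, are poles. Hence the vectors $\pm(1,1,0)$ are needed in addition to the four facet normals, although all $v_k=1$.
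\end{proof}

\section{Poles and asymptotic expansions}

\noindent In one variable the poles of a Mellin transform correspond to the terms in the asymptotic expansions of the function, see \cite{FGD}. In several variables one has to expand along the curves $t\mapsto t^\eta z$, allow distributions as coefficients, and discard some of them. We identify functions with distributions by means of $dz/z$.

\begin{dfn}
Given a primitive $\eta$, a distribution on $\R^n_+$ or a rational function is \emph{negligible} if it is annihilated by a product of operators $D_\xi+c$, with $c\in\Q$ and $\xi\in\Z^n\setminus\Z\eta$.
\end{dfn}

The negligible elements form a vector space which is stable under multiplication by monomials.

\begin{thm}\label{exact}
Let $h$ be a locally integrable rational function and let $\eta$ be primitive. As $t\to0$ there is an asymptotic expansion, in the sense of distributions,
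\begin{equation}\label{expansion}
h(t^\eta z)\sim\sum_b\sum_{k=0}^{n-1}c_{b,k}(z)\,t^b(\log t)^k\,,
\end{equation}
where $b$ runs through a sequence of rational numbers tending to $+\infty$. As $t\to\infty$ there is a similar expansion in decreasing powers, with coefficients $c^\infty_{b,k}$.

The order of the pole of $M_h$ along $\la\eta,s\ra+b=0$ is the least $r\ge0$ such that $c_{b,k}-c^\infty_{b,k}$ is negligible for all $k\ge r$. The same holds for $M^\eta_h$ and the coefficients $c_{b,k}$.
\end{thm}

\begin{proof}
To obtain \eqref{expansion} we may, after a monomial change of variables, assume that $\eta=e_n$. Let $\varphi\in C_c^\infty(\R^n_+)$. The function
$$t\longmapsto\int\chi_+(tz_n)\,h(z',tz_n)\,\varphi(z)\,\frac{dz}{z}$$
has the one-variable Mellin transform $\kappa\mapsto I(\chi_+(z_n)\psi_\kappa(z')h)(0,\kappa)$, where $\psi_\kappa(z')=\int\varphi\,z_n^{-\kappa}dz_n/z_n$. The test function $\psi_\kappa$ is entire in $\kappa$ and decreases rapidly in vertical strips, together with its derivatives. Proposition~\ref{cont} applies with all $\rho$ in $\N e_n$. So the transform is meromorphic and rapidly decreasing in vertical strips, with poles of order at most $n$ in a fixed rational sequence tending to $-\infty$. Mellin inversion and a shift of the contour give \eqref{expansion}. For $t\to\infty$ one replaces $\eta$ by $-\eta$.

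We return to the original variables $z$, and choose unimodular linear coordinates $s=(s',\kappa)$ with $\kappa=\la\eta,s\ra$. Call a hyperplane horizontal if $\kappa$ is constant on it. Fix $b$, and let $I_\epsilon=I(\chi_\epsilon h)$ be one of the terms of $M^\eta_h$. Its horizontal hyperplanes \eqref{planes} satisfy $\kappa<C$ for a large irrational number $C>|b|$. If there are any, then $\epsilon_j\eta_j\ge0$ for all $j$, so $I_\epsilon$ converges at points with $\Re\kappa>C$. In either case there is a real point $\sigma^\epsilon$ in the region of convergence such that the segment from $\sigma^\epsilon$ to $(0,C)$ meets no horizontal hyperplane of $I_\epsilon$. Take a ball containing all the $\sigma^\epsilon$ and $(0,\pm C)$. Let $Q$ be any product of non-horizontal rational affine forms that includes those required over this ball by Proposition~\ref{cont}(b).

Put $\hat\varphi(s)=\int\varphi\,z^{-s}dz/z$. Parseval's formula gives
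$$\int(\chi_\epsilon h)(t^\eta z)\,Q(D)\varphi(z)\,\frac{dz}{z}=\frac1{(2\pi i)^n}\int_{\Re s=\sigma^\epsilon}QI_\epsilon\,\hat\varphi\;t^{-\kappa}\,ds\,.$$
We move each contour to $\Re s=(0,C)$ and sum over $\epsilon$. For small $t$ we have $\chi^\eta(t^\eta z)=1$ on the support of $\varphi$, and so
$$\int h(t^\eta z)\,Q(D)\varphi(z)\,\frac{dz}{z}=\frac1{2\pi i}\int_{\Re\kappa=C}\Psi(\kappa)\,t^{-\kappa}d\kappa\,,$$
where $\Psi(\kappa)=(2\pi i)^{1-n}\int_{\Re s'=0}QM^\eta_h\hat\varphi\,ds'$. Shifting the line to $\Re\kappa=-C$ and comparing with \eqref{expansion}, we find that
\begin{equation}\label{residue}
\operatorname*{res}_{\kappa=-b}\Psi(\kappa)t^{-\kappa}=t^b\sum_k\la Q(-D)c_{b,k},\varphi\ra(\log t)^k\,.
\end{equation}

Let $r$ be the order of the pole of $M^\eta_h$ along $\kappa=-b$. The left hand side of \eqref{residue} has degree less than $r$ in $\log t$, so $c_{b,k}$ is negligible for $k\ge r$. If $r>0$, the coefficient of $t^b(\log t)^{r-1}$ is a non-zero constant times
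$$\int_{\Re s'=0}\bigl[(\kappa+b)^rQM^\eta_h\bigr]_{\kappa=-b}\ \hat\varphi(s',-b)\,ds'\,.$$
The bracket is analytic, of polynomial growth and not identically zero, and $\hat\varphi(\cdot,-b)$ is the Fourier transform of an arbitrary test function. Hence $Q(-D)c_{b,r-1}\ne0$. This remains true when further non-horizontal factors are included in $Q$, so $c_{b,r-1}$ is not negligible.

Finally, for $C$ large enough and a suitable common $Q$, the same computation with $t\to\infty$ gives \eqref{residue} with $M^{-\eta}_h$ and $-c^\infty_{b,k}$ in place of $M^\eta_h$ and $c_{b,k}$. We add the two identities and repeat the last argument to obtain the statement about $M_h$.
\end{proof}

\noindent\textbf{Example 3.} Let $d_1,\dots,d_{n-1}\ge3$ be odd and pairwise coprime, and let $f=iz_n+P(z')$ with $P=\sum(z_j-1)^{d_j}$. Then
$$1/f(z',tz_n)=-i\int_0^\infty e^{i\tau P(z')}e^{-\tau tz_n}\,d\tau\,.$$
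For odd $d$ one has the classical expansion $\int\psi(x)e^{i\tau x^d}dx\sim\sum_{l\ge1}C_l\,\psi^{(l-1)}(0)\,\tau^{-l/d}$. The constant $C_l$ is a non-zero multiple of $e^{i\pi l/2d}-(-1)^le^{-i\pi l/2d}$, so $C_l\ne0$ for $0<l<d$. The numbers $b=\sum l_j/d_j$ with $0<l_j<d_j$ are non-integral and distinct modulo $\Z$. For $\eta=e_n$, each of them gives a coefficient $c_{b-1,0}$ which is $z_n^{b-1}$ times a non-zero distribution in $z'$ supported at $(1,\dots,1)$. This is not negligible, since each operator $D_\xi+c$ raises its order. So the vector $e_n$ occurs in at least $\prod(d_j-1)$ gamma factors, while \eqref{bound} with the gauge $\max(\xi_n,0)$ allows at most $\prod d_j$. In particular, the growth $d^{\,n-1}$ in terms of the degree is attained.

\section{Regular faces}

\noindent We now show that a positive zero of a truncation causes no new poles unless it is degenerate. The polytope $\Delta_f$ counts as one of its own faces.

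\begin{dfn}
A face $\Gamma$ of $\Delta_f$ is \emph{regular} if one of the following holds:
\begin{enumerate}
\item[(i)] the differentials of $\Re f_\Gamma$ and $\Im f_\Gamma$ are linearly independent at every zero of $f_\Gamma$ in $\R^n_+$;
\item[(ii)] $f$ has no zeros in $\R^n_+$, and $df_\Gamma\ne0$ at every zero of $f_\Gamma$ in $\R^n_+$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{regular}
{\rm(a)} Suppose that $1/f$ is locally integrable and that the face $\Gamma_\eta$ is regular. If it is not a facet, then $1/f$ has no gamma factor with the vector $\eta$. If $\eta=\mu_k$ there is at most one, and it may be replaced by $\Gamma(\la\mu_k,s\ra-\nu_k)$.

{\rm(b)} If all faces are regular, then the integral for $M_{1/f}$ converges absolutely for $\sigma\in\operatorname{int}\Delta_f$, and \eqref{np} holds with $\Phi$ entire.

{\rm(c)} For a given set $A$, all faces are regular for almost every $(a_\alpha)\in\C^A$.
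\end{thm}

\begin{proof}
(a) Put $\Gamma=\Gamma_\eta$. Dividing $f$ by a monomial, we may assume that $0\in\Gamma$. Then $F(t,z)=f(t^\eta z)$ is an ordinary polynomial in $t$, and $F(0,z)=f_\Gamma(z)$. Let $T_\gamma$, $\gamma\in\N^2$, be the partial derivatives of the distribution $1/\zeta$ on $\C=\R^2$. We claim that, locally in $z$, each $T_\gamma(F)$ is a distribution which depends smoothly on small $t>0$ and stays bounded as $t\to0$.

This is clear away from the zeros of $f_\Gamma$. Near a zero, in case (i), the functions $\Re F$ and $\Im F$ are part of a coordinate system depending smoothly on $t\ge0$, and the claim follows. In case (ii) we have $F\ne0$ for $t>0$, so $T_\gamma(F)$ is a constant multiple of some $F^{-L}$ with $L\ge1$. A continuous argument of $f$ is bounded on $\R^n_+$, because along a half-line parallel to an axis each of the boundedly many roots changes it by at most $\pi$. Thus $F\log F$ is locally bounded as $t\to0$. Choose $j$ with $D_jf_\Gamma\ne0$ at the zero. The claim then follows from the identity
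$$(-1)^{L-1}(L-1)!\,F^{-L}=\Bigl(\frac1{D_jF}\,D_j\Bigr)^{L+1}(F\log F)\,.$$

By the chain rule all $t$-derivatives of $T_\gamma(F)$ are bounded as well. So $T_\gamma(F)$ extends smoothly to $t=0$, where it has a value $S_\gamma$. The expansion \eqref{expansion} of $1/F$ is therefore a Taylor series, and
\begin{equation}\label{taylor}
c_{m,0}=\sum_\gamma P_{m,\gamma}(z)\,S_\gamma\,,\qquad m\in\N\,.
\end{equation}
Here the polynomial $P_{m,\gamma}$ is a linear combination of products of $t$-derivatives of $F$ and $\bar F$ at $t=0$, of total order $m$. Theorem~\ref{exact} now gives the assertion for facets. If $\Gamma$ is not a facet, choose $\xi\in\Z^n\setminus\Z\eta$ orthogonal to $\Gamma$. Then $D_\xi F$ and $D_\xi\bar F$ are divisible by $t$, and the chain rule gives $D_\xi S_\gamma=0$. By \eqref{taylor} all coefficients are negligible.

(b) Either all faces satisfy (i), or all satisfy (ii). For $x\in\R^n$ put $\omega(x)=\max_{\alpha\in A}\la\alpha,x\ra$ and $F_x(y)=e^{-\omega(x)}f(e^{x+y})$. We shall prove that
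\begin{equation}\label{cube}
\int_{[0,1]^n}|F_x(y)|^{-1}dy\le C(1+|x|)\,.
\end{equation}
For $\sigma\in\operatorname{int}\Delta_f$ we have $\omega(x)-\la\sigma,x\ra\ge c|x|$ with $c>0$. Summing \eqref{cube} over $x\in\Z^n$ with the weights $e^{\la\sigma,x\ra-\omega(x)}$ then proves the convergence, and \eqref{np} follows from (a).

It suffices to show that every sequence of points $x$ has a subsequence along which \eqref{cube} holds for some $C$. We may assume that each $\omega(x)-\la\alpha,x\ra$, $\alpha\in A$, has a limit in $[0,\infty]$. Let $A'$ be the non-empty set where the limit is finite, and $\Gamma$ the smallest face containing $A'$. The barycenter of $A'$ is a convex combination of all points of $A\cap\Gamma$ with positive weights, so $A'=A\cap\Gamma$. The limit is an affine function of $\alpha\in A'$. Hence $F_x$ converges, with all derivatives, to a positive multiple of $f_\Gamma(e^{x_0+y})$ for some $x_0$.

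Near a zero of this limit, in case (i), both $\Re F_x$ and $\Im F_x$ can be taken as coordinates, uniformly in $x$, and the integrals stay bounded. In case (ii) one of them can, so the set where $|F_x|<\varepsilon$ has measure $O(\varepsilon)$. Moreover, the continuous semialgebraic function $1/|f|$ is then bounded by a constant times a power of $\sum(z_j+1/z_j)$, see \cite[Proposition 2.6.2]{BCR}. Thus $|F_x|\ge e^{-C(1+|x|)}$ on the cube, and these two estimates give \eqref{cube}.

(c) For each face choose $\alpha\in A\cap\Gamma$. The constant term of $z^{-\alpha}f_\Gamma$ is $a_\alpha$. By Sard's theorem, (i) holds for almost every $a_\alpha$ when the other coefficients are fixed.
\end{proof}

\noindent\textbf{Remark.} For $n\ge2$, the polynomials with a transversal zero in $\R^n_+$ form a non-empty open subset of $\C^A$, to which the results of \cite{NP} and \cite{BFP} on the positive orthant do not apply. Example 1 and Proposition~\ref{counter} show that neither of the two requirements in (ii) can be dropped.

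\section{The facial hyperplanes}

\noindent Let $G_k\subseteq\N$ be the semigroup generated by the numbers $\la\mu_k,\alpha\ra-\nu_k$, $\alpha\in A$. For completely non-vanishing $f$ it is shown in \cite[\S2]{BFP} that the poles in \eqref{np} lie among the hyperplanes
\begin{equation}\label{facial}
\la\mu_k,s\ra-\nu_k+m=0\,,\qquad m\in G_k\,.
\end{equation}
We end by proving a converse.

\begin{thm}\label{occur}
Let $n\ge2$.

{\rm(a)} For almost every $(a_\alpha)\in\C^A$, the polar set of $M_{1/f}$ is exactly the union of the hyperplanes \eqref{facial} for $k=1,\dots,N$.

{\rm(b)} Let $f$ be irreducible and $1/f$ locally integrable. Suppose that the truncation of $f$ to the $k$th facet has an irreducible factor $q$ whose Newton polytope has dimension $n-1$, as is always the case when $n=2$. Then \eqref{facial} is a pole of $M_{1/f}$ for all but finitely many $m\in G_k$.
\end{thm}

\begin{proof}
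Let $\Gamma$ be the $k$th facet, and write $t^{\nu_k}/f(t^{\mu_k}z)=\sum c_m(z)t^m$ with rational functions $c_m$. Put $\eta=\mu_k$ and $b=m-\nu_k$. Outside the zeros of the truncations to $\Gamma_{\eta}$ and $\Gamma_{-\eta}$ we have $c_{b,0}=c_m$ and $c^\infty_{b,0}=0$. By Theorem~\ref{exact}, the hyperplane \eqref{facial} is a pole if $c_m$ is not negligible.

This is so whenever $c_m$ has a pole along $q=0$, with $q$ as in (b). Indeed, an operator $D_\xi+c$ raises the order of that pole unless $q$ divides $D_\xi q$. In that case $D_\xi q$ is a constant multiple of $q$, so $\xi$ is normal to the Newton polytope of $q$, and hence parallel to $\eta$.

(a) When all faces are regular, Theorem~\ref{regular} and \eqref{taylor} show that there are no poles other than \eqref{facial}. A generic $f_\Gamma$ has a factor $q$ as above, since for $n\ge3$ it is irreducible by Bertini's theorem. Fix such an $f_\Gamma$. For $m\in G_k$, the geometric series exhibits $c_m$ as a non-zero polynomial in the remaining $a_\alpha$, each of whose coefficients is a monomial divided by a positive power of $f_\Gamma$. Thus $c_m$ has a pole along $q=0$ for all $a_\alpha$ outside a proper algebraic subset. A countable union of such subsets has measure zero.

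(b) Let $e$ be the greatest common divisor of $G_k$. After a monomial change of variables and division by a monomial, we have $f=\sum_{j=0}^d p_j(z')\tau^j$, where $\tau=z_n^e$, $p_0=f_\Gamma$, $d\ge1$, and the exponents $j$ that occur have no common divisor. This polynomial in $\tau$ is irreducible over $\C(z')$. Let $\tau_1,\dots,\tau_d$ be the reciprocals of its roots in a splitting field. The coefficient of $\tau^m$ in $1/f$ is then
$$\tilde c_m=\sum_{i=1}^dC_i\tau_i^m\,,\qquad C_i\ne0\,.$$
We must show that it has a pole along $q=0$ for all large $m$.

No ratio $\tau_i/\tau_{i'}$ with $i\ne i'$ is a constant $c$. Otherwise irreducibility would make $f$ invariant under $\tau\mapsto c\tau$, which forces $c=1$. For a generic linear combination $\partial$ of $D_1,\dots,D_{n-1}$, the elements $\partial\tau_i/\tau_i$ are therefore distinct. We have
$$\partial^{\,l}\tilde c_m=\sum_{i=1}^dP_{li}(m)\,C_i\tau_i^m\,,\qquad l=0,\dots,d-1\,,$$
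with polynomials $P_{li}(m)=(\partial\tau_i/\tau_i)^lm^l+\dots$ over the splitting field. The leading coefficient of $\det(P_{li}(m))$ is a non-zero Vandermonde determinant, so $\det(P_{li}(m))\ne0$ for large $m$.

Extend the order of vanishing along $q=0$ to a valuation $\val$ of the splitting field. It takes only finitely many values on a finite dimensional complex subspace, and one such subspace contains all minors of $(P_{li}(m))$ for all $m$. If $m$ is large and $\tilde c_m$ has no pole along $q=0$, then neither have its derivatives, and Cramer's rule gives $m\val(\tau_i)\ge-C$ for all $i$, with $C$ independent of $m$. But $q$ divides $p_0$ and does not divide all the $p_j$. Since the $\pm p_j/p_0$ are the elementary symmetric functions of the $\tau_i$, some $\val(\tau_i)$ is negative. Hence $m$ is bounded.
\end{proof}

For special coefficients, the question of which poles are missing can be arithmetic in nature, even under the hypothesis of \cite{NP}.

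\medskip
\noindent\textbf{Example 4.} Put $y_j=1+z_j$, fix $0<\vartheta<\pi/2$, and let
$$f=y_1y_2+z_3\bigl(y_1y_2\cos\vartheta+\tfrac i2(y_1^2+y_2^2)\sin\vartheta\bigr)\,.$$
All coefficients lie in the closed first quadrant, so $f$ is completely non-vanishing. For the facet with normal $e_3$ the semigroup is $\N$, and
$$c_m=\frac{(-z_3)^m}{y_1y_2}\Bigl(\cos\vartheta+\frac i2\Bigl(\frac{y_1}{y_2}+\frac{y_2}{y_1}\Bigr)\sin\vartheta\Bigr)^m\,.$$
Expand in powers $(y_1/y_2)^j$. The terms with $j\ne0$ are polynomial in $z_1$ or in $z_2$, and hence negligible. By Laplace's integral for the Legendre polynomial $P_m$, the remaining term is $P_m(\cos\vartheta)(-z_3)^m/(y_1y_2)$. The function $z_3^m/(y_1y_2)$ is not negligible: after applying a product of operators $D_\xi+c$, its part of lowest degree in $y$ is a non-trivial combination of the linearly independent derivatives of $1/(y_1y_2)$. Theorem~\ref{exact} thus shows that $s_3=-m$ is a pole of $M_{1/f}$ if and only if $P_m(\cos\vartheta)\ne0$.

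Any prescribed hyperplane with $m\ge2$ can therefore be missing. The statement that at most one is missing for each $\vartheta$ is Stieltjes' conjecture on common roots of Legendre polynomials, for which we refer to the recent preprints \cite{De} and \cite{KM}. We do not know whether, for every rational function, the orders of the poles in each family are eventually periodic.

\end{document}
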